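\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\def\c{{\bf C}}
\def\L{{\mathcal L}}
\def\vs{\bigskip}
\def\lvs{\medskip}

{\bf FIXED POINT SUBFACTORS WITHOUT SEMIDUALITY}

\vs

We give a short proof of Banica's theorem on the Jones tower and the standard invariant of the subfactors $(B_0\otimes P)^G\subset (B_1\otimes P)^G$, where $G$ is a compact quantum group of Kac type. The original proof rests on the semiduality of minimal actions. We replace this by the elementary fact that the slices of the elements of $(B\otimes P)^G$ span $B$. No eigenmatrices, spectral subspaces or non-degenerate commuting squares are needed.

\vs

{\bf 1. INTRODUCTION}

\vs

Wassermann's invariance principle \cite{wa} computes the higher relative commutants of certain inclusions of fixed point algebras by means of finite dimensional data. Banica extended it from compact groups to quantum groups, and proved the following result (\cite{b1}, theorem 5.1; we state it in terms of coactions in \S 5).

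\lvs

{\bf THEOREM 1.1.} {\it Suppose that a compact quantum group of Kac type $G$ acts minimally on a $II_1$ factor $P$. Suppose that it also acts on a Markov inclusion $B_0\subset B_1$ of finite dimensional algebras, with only the scalars fixed in $Z(B_0)$ and in $Z(B_1)$. Let $\{B_i\}$ be the Jones tower of this inclusion and put $Q_i=(B_i\otimes P)^G$.

(i) $Q_0$ and $Q_1$ are $II_1$ factors.

(ii) $Q_0\subset Q_1\subset Q_2\subset\cdots$ is the Jones tower of $Q_0\subset Q_1$.

(iii) $Q_i'\cap Q_j=(B_i'\cap B_j)^G$ for $i\leq j$.}

\lvs

The proof in \cite{b1} has three stages. First, $(B\otimes P)^G$ is shown to be an algebra, by comparing two averaging maps inside $\L(B)\otimes P$. Second, minimal actions are shown to be semidual, which means that every corepresentation has a unitary eigenmatrix over $P$. This uses spectral subspaces, comparison of projections in an auxiliary factor, and the stability of a class of corepresentations under four operations. Third, the eigenmatrices produce non-degenerate commuting squares, from which the theorem is deduced.

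We know of no other complete proof in this generality; the later account \cite{b2} refers to \cite{b1} for the details. The case $B_0=\c$, $B_1=M_n(\c)$ has been studied beyond the Kac setting, under conditions akin to semiduality. Ueda \cite{ue} uses copies of the corepresentations as Hilbert spaces inside the factor, and De Commer and Yamashita \cite{dy} obtain finite index from freeness of the action.

Our proof omits the second stage and shortens the other two.

-- $(B\otimes P)^G$ is the set where two $*$-morphisms agree, so it is an algebra (lemma 3.1).

-- Its slices span $B$, by one application of the Haar trace (lemma 3.2). This gives all the relative commutants, and in particular all the centers.

-- Knowing the center of $Q_{i+1}$, we see that the Jones projection has central support $1$ in it. This identifies $Q_{i+1}$ with the basic construction.

The contribution of this note is the use of lemma 3.2 in place of semiduality, both for the commutants and for the tower. The other ingredients are known. The definitions, the averaging map and the first step in the proof of theorem 4.1 come from \cite{b1}. Lemma 3.1 identifies Banica's algebra with a cotensor product, a classical Hopf algebra construction whose operator algebraic versions appear in \cite{dy}, \cite{dd}. The method of \S 5 for recognising a basic construction is that of Pimsner and Popa \cite{pp1}, \cite{pp2}. Its application to fixed point algebras is in the spirit of \cite{wa} and of \cite{ghj}, \S 4.7; see also \cite{ue}, \S 4 and \cite{b2}, \S 3. No result of \cite{b1} is assumed.

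In \S 2 we fix the notation and extend the action to the tower $\{B_i\}$. The two lemmas are proved in \S 3, the commutants are computed in \S 4, and the proof is completed in \S 5. The appendix \S 6, which the proof does not use, shows that the faithfulness hypothesis may be weakened.

\vs

{\bf 2. COACTIONS AND MARKOV INCLUSIONS}

\vs

Finite von Neumann algebras come with a faithful normal tracial state $tr$. Inclusions and morphisms are unital, and ``weak'' means $\sigma$-weak. The left slices of $x\in X\otimes Y$ are the elements $(id\otimes\phi)x$ with $\phi\in Y_*$. Right slices are defined symmetrically.

Let $A=L^\infty(G)$ be a compact Kac algebra (see \cite{es}, \cite{wo}). It has a comultiplication $\delta$ and a faithful normal tracial state $h$ with $(id\otimes h)\delta=h(\cdot)1$. It contains a weakly dense Hopf $*$-algebra ${\mathcal A}$, with counit $\varepsilon$ and antipode $\kappa$. The antipode satisfies $\kappa^2=id$, and reverses both products and coproducts.

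A coaction on a finite von Neumann algebra $P$ is an injective normal $*$-morphism $\pi:P\to P\otimes A$ such that
$$(\pi\otimes id)\pi=(id\otimes\delta)\pi,\qquad (tr\otimes id)\pi=tr(\cdot)1,$$
and such that ${\mathcal P}=\pi^{-1}(P\otimes_{alg}{\mathcal A})$ is weakly dense in $P$. We write $N=P^\pi=\{p\mid\pi(p)=p\otimes1\}$. As in \cite{b1}, $\pi$ is called faithful if the right slices of the elements $\pi(p)$ span a weakly dense subspace of $A$. It is called minimal if it is faithful and $N'\cap P=\c$.

An anticoaction on a finite dimensional von Neumann algebra $B$ is a linear map $\beta:B\to B\otimes{\mathcal A}$ such that $\alpha=(id\otimes\kappa)\beta$ is a coaction for the flipped comultiplication $\delta^{op}$ (\cite{b1}, definition 3.1 (iii)). We write $B^\beta=\{b\mid\beta(b)=b\otimes 1\}$. Choose an orthonormal basis $\{b_i\}$ of $B$ and define matrices $u,v$ over ${\mathcal A}$ by
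$$\beta(b_i)=\sum_jb_j\otimes u_{ji},\qquad \alpha(b_i)=\sum_jb_j\otimes v_{ji}.$$
Since $\kappa$ reverses coproducts, $\delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj}$. Hence $\beta\circ(id\otimes\varepsilon)\beta=\beta$, and injectivity gives the first formula below:
$$(id\otimes\varepsilon)\beta=id,\qquad u^tv^t=v^tu^t=1.\eqno(1)$$
For the second one, the antipode axiom gives $uv=vu=1$, and we apply $\kappa$, which reverses products and exchanges $u_{ij}$ with $v_{ij}$.

Now let $B_0\subset B_1$ be a Markov inclusion of finite dimensional von Neumann algebras, of index $\lambda^{-1}$. We use the following standard description of its Jones tower (\cite{jo}; \cite{ghj}, chapter 2). The algebra $B_{i+1}\subset\L(B_i)$ is generated by the left multiplications by $B_i$ and by the orthogonal projection $e_i$ onto $B_{i-1}$. The $B_i$ carry compatible faithful traces. If $E_i:B_{i+1}\to B_i$ is the trace preserving expectation, then for $i\geq1$ and $b\in B_i$ we have
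$$e_ibe_i=E_{i-1}(b)e_i,\qquad E_i(e_i)=\lambda1,\qquad B_{i+1}=sp\,B_ie_iB_i.\eqno(2)$$

\lvs

{\bf PROPOSITION 2.1.} {\it Let $\beta_1$ be an anticoaction on $B_1$ leaving $B_0$ invariant, with restriction $\beta_0$. There are unique anticoactions $\beta_{i+1}$ on $B_{i+1}$, $i\geq1$, such that $\beta_{i+1}$ extends $\beta_i$ and fixes $e_i$. Moreover $\beta_iE_i=(E_i\otimes id)\beta_{i+1}$ for all $i\geq0$.}

\lvs

{\bf PROOF.} By induction it is enough to treat $\beta_2$ and $E_0$. Let $\alpha$ and $v$ be associated to $\beta_1$. We view $v$ in the finite algebra $\L(B_1)\otimes A$, which acts faithfully on the space $B_1\otimes A$. There $v$ is the map $c\otimes a\mapsto\alpha(c)(1\otimes a)$. We have
$$(v^*v)_{ik}=(tr\otimes id)\alpha(b_i^*b_k)=\delta_{ik}1,$$
so $v$ is unitary, by finiteness. The multiplicativity of $\alpha$ says that $v(b\otimes1)v^*=\alpha(b)$ for $b\in B_1$. The invariance of $B_0$ says that $v(e_1\otimes1)v^*\leq e_1\otimes1$. These two projections have the same trace, so they are equal. Thus $v$ commutes with $e_1\otimes1$, which is the formula for $E_0$.

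It follows that $\alpha_2(x)=v(x\otimes1)v^*$ is an injective $*$-morphism $B_2\to B_2\otimes{\mathcal A}$ which extends $\alpha$ and fixes $e_1$. It is the only such morphism, and it is coassociative for $\delta^{op}$, because $B_1$ and $e_1$ generate $B_2$. Finally, $tr(be_1c)=\lambda\,tr(bc)$ for $b,c\in B_1$, so
$$(tr\otimes id)\alpha_2(be_1c)=\lambda(tr\otimes id)(\alpha(b)\alpha(c))=tr(be_1c)1.$$
By (2), $\alpha_2$ preserves the trace. We put $\beta_2=(id\otimes\kappa)\alpha_2$. \qed

\vs

{\bf 3. FIXED POINT ALGEBRAS}

\vs

Fix a coaction $\pi$ on $P$. For an anticoaction $\beta$ on $B$, the linear map $\beta\otimes\pi:B\otimes P\to B\otimes P\otimes A$ of \cite{b1} sends $b\otimes p$ to $\pi(p)_{23}\beta(b)_{13}$. In coordinates,
$$(\beta\otimes\pi)\Big(\sum_ib_i\otimes x_i\Big)=\sum_{ij}b_j\otimes\pi(x_i)(1\otimes u_{ji}).\eqno(3)$$
This map need not be multiplicative. We denote its fixed point space by
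$$Q(B)=(B\otimes P)^{\beta\otimes\pi}=\{x\in B\otimes P\mid(\beta\otimes\pi)x=x\otimes1\}.$$
By definition $Q(B)$ contains $1\otimes N$, and it contains $b\otimes1$ exactly when $b\in B^\beta$. Also, if a linear map $T:B\to C$ intertwines two anticoactions, then $T\otimes id$ maps $Q(B)$ into $Q(C)$.

\lvs

{\bf LEMMA 3.1.} {\it $Q(B)$ is the set where the two normal $*$-morphisms
$$b\otimes p\mapsto b\otimes\pi(p),\qquad b\otimes p\mapsto\alpha(b)_{13}(1\otimes p\otimes1)$$
agree. In particular it is a von Neumann subalgebra of $B\otimes P$.}

\lvs

{\bf PROOF.} Let $x=\sum_ib_i\otimes x_i$. By (3), $x$ is fixed if and only if
$$\sum_i\pi(x_i)(1\otimes u_{ji})=x_j\otimes1\quad\text{for all }j.$$
The two morphisms agree on $x$ if and only if
$$\pi(x_i)=\sum_jx_j\otimes v_{ij}\quad\text{for all }i.$$
These two systems are equivalent, since $u^t$ and $v^t$ are mutually inverse by (1). \qed

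\lvs

{\bf LEMMA 3.2.} {\it If $\pi$ is faithful, then the left slices of the elements of $Q(B)$ span $B$.}

\lvs

{\bf PROOF.} Put $\Gamma=\beta\otimes\pi$. By (3), both $(\Gamma\otimes id)\Gamma$ and $(id\otimes id\otimes\delta)\Gamma$ send $b_i\otimes p$ to $\sum_kb_k\otimes(id\otimes\delta)(\pi(p)(1\otimes u_{ki}))$. Applying $h$ to the last leg, we see that
$$x=(id\otimes id\otimes h)\Gamma(b\otimes p)$$
belongs to $Q(B)$, for all $b\in B$ and $p\in P$.

Let $\omega$ be a linear form on $B$ which vanishes on the slices in the statement. Fix $b\in B$ and put $a=(\omega\otimes id)\beta(b)\in{\mathcal A}$. For all $p\in P$ and $\phi\in P_*$, with $x$ as above,
$$0=(\omega\otimes\phi)(x)=h\big(((\phi\otimes id)\pi(p))\,a\big).$$
Since $\pi$ is faithful, the normal form $h(\,\cdot\,a)$ vanishes on $A$. So $h(a^*a)=0$, and $a=0$. By (1) we get $\omega(b)=\varepsilon(a)=0$. Thus $\omega=0$. \qed

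\lvs

{\bf EXAMPLE 3.1.} The conclusion of lemma 3.2 is strictly weaker than semiduality. Let ${\bf Z}_2$ act on $P=\c^3$ by exchanging the first two coordinates. The coaction is faithful, so the lemma holds for every $B$. But the eigenvectors for the sign character are the $(t,-t,0)$, and none of them is unitary.

\vs

{\bf 4. FIXED POINT FACTORS}

\vs

From here to the end of \S 5, $\pi$ is a minimal coaction on a $II_1$ factor $P$.

\lvs

{\bf THEOREM 4.1.} {\it Let $\beta$ be an anticoaction on $C$ and let $B\subset C$ be an invariant $*$-subalgebra. Then
$$Q(B)'\cap Q(C)=(B'\cap C^\beta)\otimes1.$$
In particular $Z(Q(B))=(Z(B)\cap B^\beta)\otimes1$. When this center is trivial, $Q(B)$ is a $II_1$ factor.}

\lvs

{\bf PROOF.} Let $x\in C\otimes P$ commute with $Q(B)$. Then it commutes with $1\otimes N$, so its coefficients in a basis of $C$ lie in $N'\cap P=\c$. Thus $x=c\otimes1$ with $c\in C$. Now an element $c\otimes1$ commutes with $y\in Q(B)$ if and only if $c$ commutes with all left slices of $y$. By lemma 3.2, $c\otimes1$ therefore commutes with $Q(B)$ if and only if $c\in B'$. It lies in $Q(C)$ if and only if $c\in C^\beta$. This proves the formula, and $C=B$ gives the center.

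The algebra $N$ is a factor, since $N'\cap P=\c$. It is infinite dimensional, since $N\simeq M_k(\c)$ would give $P\simeq N\otimes(N'\cap P)\simeq M_k(\c)$. So $Q(B)$, which is finite and contains $1\otimes N$, is of type $II_1$ whenever it is a factor. \qed

\vs

{\bf 5. FIXED POINT SUBFACTORS}

\vs

{\bf THEOREM 5.1.} {\it Let $\pi$ be a minimal coaction of $A$ on a $II_1$ factor $P$. Let $\beta_1$ be an anticoaction on $B_1$ which preserves a Markov inclusion $B_0\subset B_1$, and assume that $Z(B_i)\cap B_i^{\beta_i}=\c$ for $i=0,1$. With $\beta_i$ as in proposition 2.1, put $Q_i=(B_i\otimes P)^{\beta_i\otimes\pi}$.

(i) $Q_0\subset Q_1$ is an inclusion of $II_1$ factors.

(ii) Its Jones tower is $Q_0\subset Q_1\subset Q_2\subset\cdots$, with Jones projections $e_i\otimes1$. Its index is that of $B_0\subset B_1$.

(iii) $Q_i'\cap Q_j=(B_i'\cap B_j^{\beta_j})\otimes1$ for $0\leq i\leq j$.}

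\lvs

{\bf PROOF.} Assertions (i) and (iii) are cases of theorem 4.1. We prove (ii).

Put $F_k=E_k\otimes id$. Since $E_k$ intertwines $\beta_{k+1}$ and $\beta_k$, the map $F_k$ restricts to the trace preserving expectation of $Q_{k+1}$ onto $Q_k$. Fix $i\geq1$ and put $e=e_i\otimes1$, which lies in $Q_{i+1}$. For $x\in B_i\otimes P$ and $y\in B_{i+1}\otimes P$ we have
$$exe=F_{i-1}(x)e,\qquad ye=\lambda^{-1}F_i(ye)e.\eqno(4)$$
The first formula comes from (2). By (2) it is enough to check the second one on $y=xex'$ with $x,x'\in B_i\otimes P$, and there both sides equal $xF_{i-1}(x')e$. Taking $y\in Q_{i+1}$ in (4) we obtain
$$Q_{i+1}e=Q_ie.\eqno(5)$$

By (5) and its adjoint, $I=sp\,Q_ieQ_i$ is a two-sided ideal of $Q_{i+1}$. Its weak closure is $(1-z)Q_{i+1}$, for a central projection $z$ with $ze=0$. By theorem 4.1 we have $z=c\otimes1$ with $c\in Z(B_{i+1})$. Then $cB_{i+1}=sp\,B_i\,ce_i\,B_i=0$, so $z=0$. Thus $I$ is weakly dense in $Q_{i+1}$.

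Since $F_i(e)=\lambda1$, the map $x\mapsto\lambda^{-1/2}xe$ extends to an isometry from $L^2(Q_i)$ to $L^2(Q_{i+1})e$, which is onto by (5). We use it to transport the left action of $Q_{i+1}$ to a normal representation $\rho$ on $L^2(Q_i)$. In this representation $Q_i$ acts by left multiplication, and by (4) $e$ acts as the projection onto $L^2(Q_{i-1})$. If $\rho(y)=0$ then $yQ_ie=0$, so $yI=0$, so $y=0$. As $Q_i$ and $e$ generate $Q_{i+1}$, we conclude that $\rho$ is an isomorphism of $Q_{i+1}$ onto the basic construction for $Q_{i-1}\subset Q_i$.

Finally, the basic construction for an inclusion of $II_1$ factors is a factor, and when it is finite the index is the inverse of the trace of the Jones projection \cite{jo}. So by induction all the $Q_i$ are $II_1$ factors, they form the Jones tower, and $[Q_1:Q_0]=\lambda^{-1}$. \qed

\vs

{\bf 6. APPENDIX: FAITHFULNESS}

\vs

Theorem 5.1 has been proved with the definition of faithfulness used in \cite{b1}. One could ask only that the right slices of $\pi(P)$ generate $A$ as a von Neumann algebra. For an ordinary compact group, this holds for any continuous action with trivial kernel, by the Stone--Weierstrass theorem. The next statement shows that this weaker hypothesis is enough. That fact is implicit in the appendix of \cite{b1}. The direct proof below is a relative form of a classical argument of Murray and von Neumann \cite{mn}.

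\lvs

{\bf PROPOSITION 6.1.} {\it If $\pi$ is a coaction with $N'\cap P=\c$, then the weakly closed span $S$ of the right slices of $\pi(P)$ is a von Neumann subalgebra of $A$.}

\lvs

{\bf PROOF.} The space $S$ is self-adjoint and contains $1$. Let $p,q\in{\mathcal P}$ and write $\pi(p)=\sum_ip_i\otimes a_i$ and $\pi(q)=\sum_{j=1}^kq_j\otimes c_j$, where each of the families $\{p_i\}$ and $\{q_j\}$ is linearly independent. Since ${\mathcal P}$ is dense and the product is separately continuous, it is enough to show that $a_ic_j\in S$.

Let $\omega\in A_*$ vanish on $S$, and put $r_j=\sum_i\omega(a_ic_j)p_i$. For $n\in N$ we have
$$\sum_jr_jnq_j=(id\otimes\omega)\pi(pnq)=0.$$
Let $f$ be the projection of $L^2(P)^k$ onto the closed span of the vectors $(nq_1y,\ldots,nq_ky)$, with $n\in N$ and $y\in P$. It commutes with the right action of $P$ and with the left action of $N$, so it lies in $M_k(N'\cap P)=M_k(\c)$. It fixes $(q_1,\ldots,q_k)$, so $f=1$ by linear independence.

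The bounded map $(\xi_j)\mapsto\sum_jr_j\xi_j$ vanishes on the range of $f$. Hence all $r_j$ are zero, and so are all $\omega(a_ic_j)$. By the Hahn--Banach theorem, $a_ic_j\in S$. \qed

\noindent AMS Classification: 46L37

\end{document}
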